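\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\Tlin}{\Theta_{\rm lin}}
\newcommand{\Cay}{\operatorname{Cay}}

\begin{document}

\title[Linear codes and the capacity of random graphs]
{Linear codes and the Shannon capacity of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, on a random graph with $n$ vertices, zero-error codes that are equivalent to linear codes
transmit at most $n^{(8+o(1))/\log\log n}$ symbols per letter, whatever their length, their field and the
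labelling of the vertices in each coordinate. For this class of codes, the result gives the exponent
predicted by Alon's conjecture on the Shannon capacity of random graphs, where the Lov\'{a}sz number gives only
$O(\sqrt{n})$. We obtain the same bound for the linear Shannon capacity of random Cayley graphs and of some
explicit self-complementary graphs. The main tool is a local lemma for systems of linear forms whose
hypotheses do not involve the number of forms.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}\label{s_intro}

Shannon \cite{shannon} showed that the effective number of symbols that a noisy channel can carry without error
is a parameter of its confusability graph $G$, namely
$$\Theta(G) = \sup_{k\geq 1} \alpha(G^k)^{1/k};$$
here $\alpha$ is the independence number and $G^k$ is the $k$-th strong power of $G$.
Seventy years later, the order of magnitude of $\Theta(G)$ for a typical graph is still unknown.
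For the random graph $G = G(n,1/2)$ one has, with high probability,
\begin{equation}\label{eq_known}
(2-o(1))\log_2 n \leq \alpha(G) \leq \Theta(G) \leq \vartheta(G) = O(\sqrt{n}),
\end{equation}
where $\vartheta$ is the Lov\'{a}sz number \cite{lovasz}, whose order was found by Juh\'{a}sz \cite{juhasz}.
Alon \cite{alon} conjectured that $\Theta(G) = O(\log n)$.
To our knowledge, the order of the upper bound in (\ref{eq_known}) has never been lowered; the rank bound of
Haemers \cite{haemers} over a fixed finite field is of order $n/\log n$ \cite{grw}.

There is a simple obstruction at $\sqrt{n}$. The diagonal is an independent set in the strong product of $G$
and its complement $G^c$. Hence every upper bound $\varphi$ of the independence number that is submultiplicative
for the strong product satisfies
\begin{equation}\label{eq_barrier}
\varphi(G)\varphi(G^c)\geq n,
\end{equation}
and is at least $\sqrt{n}$ on at least half of all graphs with $n$ vertices.
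For the same reason, every self-complementary graph has capacity at least $\sqrt{n}$, however random it may
look in other respects.

The code responsible for (\ref{eq_barrier}) is a repetition code, so the obstruction is already present for
linear codes. Their zero-error performance was studied by Calderbank, Frankl, Graham, Li and Shepp \cite{cfgls},
and by Guruswami and Riazanov \cite{gr}, who defined the \emph{linear Shannon capacity} $\Tlin(G)$ of a graph with
vertex set $\F_q$; see \cite{bpz} for related constructions based on lattices.
For the Cayley graph $G$ of a set $S\subseteq \F_q\setminus\{0\}$, it is shown in \cite{cfgls, gr} that
\begin{equation}\label{eq_poly}
\Tlin(G) \leq q^{1 - |S|/(q-1)}.
\end{equation}
At density one half this is again the square root of the number of vertices. The question of improving
(\ref{eq_poly}) by using more about $S$ than its size was raised in \cite{gr}.

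In this paper we determine the exponent of the capacity of a random graph for linear codes.
We allow the encoder to choose any finite field, any linear code over it and, separately in each coordinate,
any injection of the field into the vertex set. Writing $\Lambda(G)$ for the capacity achieved in this way,
we show that a random graph of fixed edge density satisfies, with high probability,
\begin{equation}\label{eq_main}
\Lambda(G) \leq n^{(8+o(1))/\log\log n}.
\end{equation}
Thus the exponent is $0$, as Alon's conjecture predicts, although $\Lambda(G)\geq \sqrt{n/2}$ for every
self-complementary graph $G$. We prove the same bound for the linear Shannon capacity of random Cayley graphs,
and of explicit Cayley graphs on which (\ref{eq_poly}) and the Lov\'{a}sz number both equal $\sqrt{q}$.
We stress that Alon's conjecture itself remains open: we do not treat arbitrary codes, and the bound
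(\ref{eq_main}) is larger than $\log n$.

Section \ref{s_def} contains the definitions and the standard results on which we rely.
In Section \ref{s_tame}, we introduce \emph{tame} systems of linear forms, and show that the coordinates of any
linear code become tame on a subcode of small relative codimension. We then derive two consequences of tameness:
a bound on the number of sets of forms attached to a given subspace, and a partition theorem.

In Section \ref{s_local} we count the confusable pairs in a code with tame coordinates. The individual terms of the
count are controlled by Gowers norms, an idea used by Nguyen \cite{nguyen} for Reed--Solomon codes of low rate
in the context of secret sharing. For a general code, the sum of these estimates grows exponentially with the length,
and so does not show that a confusable pair exists. We overcome this by a local lemma, valid for all lengths.

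Section \ref{s_random} is devoted to random graphs and contains the proof of (\ref{eq_main}).
The explicit examples are given in Section \ref{s_explicit}, and some remaining problems in Section \ref{s_open}.


\section{Definitions and first observations}\label{s_def}

We begin by fixing terminology. Graphs are finite, undirected and without loops. We write $u\sim u'$ if the vertices $u$ and $u'$ are adjacent;
in particular, they are then distinct. Two distinct words in $V(G)^k$ are adjacent in $G^k$ if, in each coordinate,
their entries are equal or adjacent. We let $[k] = \{1,\dots,k\}$, write $\log$ for the natural logarithm,
and denote by $\F_q$ the field with $q$ elements. An average over a finite set is denoted by $\E$ with a subscript.

\begin{definition}\label{d_lin}
Let $G$ be a graph. A set $\cl C\subseteq V(G)^k$ is called \emph{linearisable} if there exist a prime power $q$, a subspace
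$W\subseteq \F_q^k$ and injections $\pi_1,\dots,\pi_k : \F_q\to V(G)$ such that
$$\cl C = \pi(W) := \{(\pi_1(x_1),\dots,\pi_k(x_k)) : x\in W\}.$$
The \emph{linearisable capacity} $\Lambda(G)$ is the supremum of $|\cl C|^{1/k}$ over all $k\geq 1$ and all linearisable
independent sets $\cl C$ of $G^k$.
\end{definition}

If $V(G) = \F_q$, the linear Shannon capacity $\Tlin(G)$ of \cite{gr} is obtained by using only this field and
taking every $\pi_i$ to be the identity. Thus
$$\Tlin(G)\leq \Lambda(G)\leq \Theta(G).$$
A set $S\subseteq \F_q\setminus\{0\}$ is \emph{symmetric} if $S = -S$. Its Cayley graph $\Cay(S)$ has vertex set
$\F_q$, with $x\sim y$ when $x-y\in S$.

\medskip

\noindent {\bf Remarks. (i)}
If $q\leq \alpha(G)$ is a prime power then $\Lambda(G)\geq q$; take $k = 1$ and $W = \F_q$.
By the Prime Number Theorem, the lower bound in (\ref{eq_known}) therefore holds for $\Lambda$.

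\smallskip

{\bf (ii)}
Let $\sigma$ be an isomorphism from $G$ onto $G^c$, and $\pi_1 : \F_q\to V(G)$ be an injection. With
$\pi_2 = \sigma\circ\pi_1$ and $W = \{(x,x) : x\in \F_q\}$, the set $\pi(W)$ is independent in $G^2$.
Taking $q$ to be a power of $2$, we see that $\Lambda(G)\geq \sqrt{n/2}$ for every self-complementary graph on $n\geq 2$ vertices.

\medskip

Let $V$ be a finite dimensional vector space over $\F_q$, with dual $V^*$.
A \emph{system} on $V$ is a finite family $(v_i)_{i\in E}$ in $V^*$; repetitions are allowed.
For $A\subseteq E$, we let $\spn{A}$ be the span of $\{v_i : i\in A\}$. For a subspace $L\subseteq V^*$, we set
$$r_L(A) = \dim(L + \spn{A}) - \dim L, \qquad r(A) = \dim\spn{A}.$$
We call $A$ \emph{independent modulo $L$} if $r_L(A) = |A|$, and \emph{independent} if $r(A) = |A|$.
The Rado--Horn Theorem (see \cite{edmonds}) states that $E$ can be partitioned into $s$ sets, possibly empty,
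that are independent modulo $L$ if and only if $|A|\leq s\, r_L(A)$ for every $A\subseteq E$.

Let $\Gamma$ be a finite abelian group and $s\geq 2$. The \emph{Gowers norm} \cite{gowers} of $f : \Gamma\to\R$ is given by
$$\|f\|_{U^s}^{2^s} = \E_{z\in\Gamma,\, h\in\Gamma^s} \prod_{\omega\in\{0,1\}^s} f(z + \omega\cdot h),$$
where $\omega\cdot h = \sum_j \omega_j h_j$. It is a norm. It is immediate from the formula that it is multiplicative on tensor products, and
does not change when $f$ is composed with a translation or with a surjective homomorphism.
The Gowers--Cauchy--Schwarz inequality (see \cite[Appendix B]{gt}) implies that
\begin{equation}\label{eq_box}
\Big|\E_{y\in\Gamma^s}\, f(y_1+\cdots+y_s)\prod_{j=1}^s b_j(y)\Big| \leq \|f\|_{U^s}\prod_{j=1}^s \|b_j\|_{\infty}
\end{equation}
whenever, for each $j$, the function $b_j : \Gamma^s\to\R$ does not depend on $y_j$.


\section{Tame systems of linear forms}\label{s_tame}

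The results of this section belong to linear algebra. The letter $t$ denotes a positive integer, and none of the constants
depends on the field or on the size of the system.

\subsection{Passing to a subspace}\label{ss_sub}

The following notion limits the number of linear relations that can be created by factoring out a subspace.

\begin{definition}\label{d_tame}
Let $(v_i)_{i\in E}$ be a system on $V$.

(i) \ Given a subspace $L\subseteq V^*$, a set $A\subseteq E$ is called \emph{$L$-cyclic} if it is independent and
$v_i\in L + \spn{A\setminus\{i\}}$ for every $i\in A$.

(ii) The system is called \emph{$t$-tame} if, for every subspace $L\subseteq V^*$,
$$\sum_{A \ L\text{-cyclic}} t^{-|A|} \leq 2^{\dim L}.$$
\end{definition}

Note that the empty set is $L$-cyclic, and that a subfamily of a $t$-tame system is $t$-tame.
We obtain tame systems by an extremal choice, in the spirit of the reduction to spread families in \cite{alwz}.

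\begin{theorem}\label{th_reg}
For every system $(v_i)_{i\in E}$ on $V$, there exists a subspace $V'\subseteq V$ of codimension at most
$|E|\log_2(1+2/t)$ such that the system $(v_i|_{V'})_{i\in E}$ is $t$-tame.
\end{theorem}

\begin{proof}
Set $\eta = 2/t$. For a subspace $L\subseteq V^*$, let $I(L)$ be the sum of $\eta^{|A|}$ over all $A\subseteq E$ that are
independent modulo $L$. Clearly, $1\leq I(L)\leq (1+\eta)^{|E|}$.
Choose a subspace $L_0$ that minimises $2^{\dim L} I(L)$. Comparison with the zero subspace gives
$2^{\dim L_0}\leq (1+\eta)^{|E|}$, so the annihilator $V'$ of $L_0$ has the required codimension.

We have $(V')^* = V^*/L_0$. If $L\supseteq L_0$, a set is independent modulo $L$ in the original system precisely when it is
independent modulo $L/L_0$ in the restricted one. After replacing $V$ by $V'$, we may therefore assume that
\begin{equation}\label{eq_reg}
I(L)\geq 2^{-\dim L} I(0) \quad \mbox{for every subspace } L\subseteq V^*.
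\end{equation}

Fix $L$. Suppose that $A$ is $L$-cyclic and that $A'$ is independent modulo $L + \spn{A}$. Then $A$ and $A'$ are disjoint,
their union $D$ is independent, and
$$A = \{i\in D : v_i\in L + \spn{D\setminus\{i\}}\}.$$
Thus $D$ determines the pair $(A,A')$. Using (\ref{eq_reg}), we obtain
$$I(0) \geq \sum_{A \ L\text{-cyclic}} \eta^{|A|} I(L+\spn{A})
\geq 2^{-\dim L} I(0) \sum_{A \ L\text{-cyclic}} (\eta/2)^{|A|}.$$
Since $\eta/2 = 1/t$, the system is $t$-tame.
\end{proof}

\begin{lemma}\label{l_dense}
Let $(u_j)_{j\in J}$ be a system of non-zero forms on $V$ and $T > 0$. Suppose that, for every subspace $L\subseteq V^*$, the sum of
$T^{-|A|}$ over the independent sets $A\subseteq J$ with $\spn{A}\subseteq L$ is at most $2^{\dim L}$.
Then $|D|\leq T\, r(D)$ for every $D\subseteq J$.
\end{lemma}

\begin{proof}
Assume that $D$ is a minimal set with $|D| > T\,r(D)$, and write $r = r(D)$; then $r\geq 1$.
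Let $A\subseteq D$ be an independent set of size $m < r$. The set $\{j\in D : u_j\in\spn{A}\}$ is a proper subset of $D$,
and hence has at most $Tm$ elements. Thus $A$ can be extended to an independent subset of $D$ of size $m+1$ in more than
$T(r-m)$ ways. It follows that $D$ has more than $T^m\binom{r}{m}$ independent subsets of size $m$, for each $m\in [r]$.
The sum associated with $L = \spn{D}$ therefore exceeds $2^r$, a contradiction.
\end{proof}

An independent set $A$ with $\spn{A}\subseteq L$ is $L$-cyclic, and so Lemma \ref{l_dense} has the following consequence.

\begin{corollary}\label{c_dense}
If $(v_i)_{i\in E}$ is a $t$-tame system of non-zero forms then $|D|\leq t\,r(D)$ for every $D\subseteq E$.
\end{corollary}

\subsection{Attached sets}\label{ss_att}

Fix a system $(v_i)_{i\in E}$ on $V$ and a subspace $L\subseteq V^*$. Let $D\subseteq E$.
By a \emph{relation on $D$} we mean a family of scalars $(c_i)_{i\in D}$ with $\sum_{i\in D} c_iv_i\in L$.
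We say that a subset $D_0$ \emph{splits off from $D$} if
$$\spn{D_0}\cap (L + \spn{D\setminus D_0}) = 0;$$
equivalently, if $\sum_{i\in D_0}c_iv_i = 0$ for every relation on $D$.
We call $D$ \emph{attached to $L$} if no non-empty subset splits off from $D$. The empty set is attached to every subspace.

\begin{lemma}\label{l_dec}
Every set $D\subseteq E$ has a unique partition $D = K\cup D'$ such that $K$ is attached to $L$ and
$\spn{D'}\cap (L+\spn{K}) = 0$.
\end{lemma}

\begin{proof}
If $D_0$ splits off from $D$, a relation on $D$ remains a relation when its coefficients on $D_0$ are replaced by zeros.
It follows that the union of two subsets that split off also splits off. Let $D'$ be the largest such subset and $K = D\setminus D'$.
Every relation on $D$ restricts to a relation on $K$. Hence a subset that splits off from $K$ also splits off from $D$, and must be empty.
This proves existence.

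If $D = K_1\cup D_1'$ is another such partition then $D_1'\subseteq D'$. Relations on $K_1$ extend by zeros to relations on $D$,
so $D'\cap K_1$ splits off from $K_1$. Therefore $D'\cap K_1 = \emptyset$ and $D_1' = D'$.
\end{proof}

\begin{proposition}\label{p_att}
If $(v_i)_{i\in E}$ is $t$-tame then, for every subspace $L\subseteq V^*$,
$$\sum_{K \text{ attached to } L} (2t)^{-|K|} \leq 2^{\dim L}.$$
\end{proposition}

\begin{proof}
We use induction on $|E|$, the case $E = \emptyset$ being trivial.
Let $K$ be a non-empty set attached to $L$. Then $N := \spn{K}\cap L\neq 0$.
Choose an independent set $K_*\subseteq K$ with $\spn{K_*} = \spn{K}$, and let $B$ consist of those $i\in K_*$ for which
$v_i$ occurs in the expansion of some element of $N$ in this basis.
Then $B$ is non-empty and $L$-cyclic, and $N\subseteq\spn{B}$.

We claim that $K\setminus B$ is attached to $\spn{B}$. Let $K_0$ be a non-empty subset of $K\setminus B$.
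Since $K$ is attached to $L$, there exists a non-zero $u\in\spn{K_0}$ of the form $u = l + u'$, with $l\in L$ and $u'\in\spn{K\setminus K_0}$.
Then $l\in N\subseteq\spn{B}$, and hence $u\in\spn{B} + \spn{(K\setminus B)\setminus K_0}$. This proves the claim.

The set $K$ is determined by $B$ and $K\setminus B$. Applying the inductive hypothesis to the systems indexed by $E\setminus B$, we obtain
$$\sum_{K \text{ attached to } L} (2t)^{-|K|}
\leq 1 + \sum_{\substack{B \ L\text{-cyclic}\\ B\neq\emptyset}} (2t)^{-|B|}\, 2^{|B|}
= \sum_{B \ L\text{-cyclic}} t^{-|B|}\leq 2^{\dim L}.$$
\end{proof}

\subsection{A partition theorem}\label{ss_part}

To apply (\ref{eq_box}), we will need a large set of forms that is independent of each of a bounded number of classes covering the others.

\begin{theorem}\label{th_part}
Let $(v_i)_{i\in K}$ be a $t$-tame system of non-zero forms, no two of which are proportional. There exists a partition
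$K = B\cup C_1\cup\dots\cup C_{4t}$, with empty parts allowed, such that $|B|\geq |K|/(6t^3)$ and
$B\cup C_j$ is independent for every $j\in [4t]$.
\end{theorem}

\begin{proof}
For $B\subseteq K$, write $r_B$ in place of $r_{\spn{B}}$. Call $B$ \emph{admissible} if it is independent and
$$|A|\leq 4t\, r_B(A) \quad\mbox{for all } A\subseteq K\setminus B.$$
The empty set is admissible by Corollary \ref{c_dense}. Let $B$ be a maximal admissible set.
The Rado--Horn Theorem provides the sets $C_1,\dots,C_{4t}$, and it remains to estimate $|B|$.

Choose $Q\subseteq K\setminus B$ that maximises $|Q| - 2t\,r_B(Q)$, and set
$$L = \spn{B\cup Q}, \qquad R = K\setminus (B\cup Q).$$
The maximum is non-negative. Together with Corollary \ref{c_dense}, this gives
$2t\,r_B(Q)\leq |Q|\leq t(|B| + r_B(Q))$, that is, $r_B(Q)\leq |B|$. Hence
\begin{equation}\label{eq_BQ}
\dim L\leq 2|B| \quad\mbox{and}\quad |B\cup Q|\leq 2t|B|.
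\end{equation}
Comparing $Q$ with $Q\cup A$, we also have
\begin{equation}\label{eq_R}
|A|\leq 2t\, r_L(A), \qquad A\subseteq R.
\end{equation}
In particular, $v_e\notin L$ for all $e\in R$.

We claim that for every $e\in R$ there exists $e'\in R\setminus\{e\}$ with $v_{e'}\in L + \F_q v_e$.
Suppose that this fails for $e$, and let $B' = B\cup\{e\}$ and $L' = L + \F_q v_e$. The set $B'$ is independent.
Given $A\subseteq K\setminus B'$, write $A_0 = A\cap Q$ and $A_1 = A\cap R$. Since $v_e\notin L$, we have
$r_{B'}(A_0) = r_B(A_0)\geq |A_0|/(4t)$. If $A_1\neq\emptyset$ then $r_{L'}(A_1)\geq 1$ by our assumption on $e$, and so, by (\ref{eq_R}),
$$r_{L'}(A_1)\geq \max\{1, r_L(A_1)-1\}\geq \frac{r_L(A_1)}{2}\geq \frac{|A_1|}{4t}.$$
Thus $r_{B'}(A)\geq r_{B'}(A_0) + r_{L'}(A_1)\geq |A|/(4t)$. This shows that $B'$ is admissible, contradicting the maximality of $B$.

Let $m = r_L(R)$, and let $\{e_1,\dots,e_m\}\subseteq R$ be independent modulo $L$. By the claim, there exist
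$e_j'\in R\setminus\{e_j\}$, $c_j\in\F_q$ and $u_j\in L$ such that
$$v_{e_j'} = c_j v_{e_j} + u_j, \qquad j\in [m].$$
Here $c_j\neq 0$, since $v_{e_j'}\notin L$, and $u_j\neq 0$, since no two forms are proportional.
The $2m$ indices $e_j, e_j'$ are distinct, as $v_{e_1},\dots,v_{e_m}$ are independent modulo $L$.

Let $N\subseteq V^*$ be a subspace, and let $J\subseteq [m]$ be such that $(u_j)_{j\in J}$ is a linearly independent family in $N$.
Then $\{e_j,e_j' : j\in J\}$ is an $N$-cyclic set of size $2|J|$. By tameness, the system $(u_j)_{j\in [m]}$ satisfies the hypothesis of
Lemma \ref{l_dense} with $T = t^2$. Therefore $m\leq t^2\dim L\leq 2t^2|B|$.
Now (\ref{eq_R}) gives $|R|\leq 4t^3|B|$, and (\ref{eq_BQ}) gives $|K|\leq (2t + 4t^3)|B|\leq 6t^3|B|$.
\end{proof}


\section{A local lemma and a capacity bound}\label{s_local}

We now show that pseudorandom constraints, placed on the forms of a tame system, can be satisfied simultaneously.
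Let $(v_i)_{i\in E}$ be a system on $V$, and let $f_i : \F_q^2\to\R$, $i\in E$. For $z = (x,y)\in V^2$, write $v_i(z) = (v_i(x),v_i(y))$, and set
$$w(K) = \E_{z\in V^2}\prod_{i\in K} f_i(v_i(z)), \qquad K\subseteq E.$$
If two subspaces of $V^*$ have trivial intersection, the restrictions to them of a uniformly distributed element of $V = V^{**}$ are independent.
Hence, for disjoint sets $K$ and $K'$,
\begin{equation}\label{eq_mult}
\spn{K}\cap\spn{K'} = 0 \ \Longrightarrow \ w(K\cup K') = w(K)w(K').
\end{equation}

\subsection{The local lemma}\label{ss_ll}

The proof of the next theorem controls ratios of partition functions by induction, as do the classical arguments of Dobrushin and Shearer
(see \cite{ss}). In our setting there is no dependency graph, since linear dependence cannot be detected on pairs; its role is taken by
Proposition \ref{p_att}.

\begin{theorem}\label{th_local}
Suppose that $(v_i)_{i\in E}$ is $t$-tame, $0 < \epsilon\leq 1/(32t)$, and $|w(K)|\leq\epsilon^{|K|}$ for every $K\subseteq E$. Then
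$$(1-4\epsilon)^{|E|}\leq \E_{z\in V^2}\prod_{i\in E}\big(1 + f_i(v_i(z))\big)\leq (1+4\epsilon)^{|E|}.$$
\end{theorem}

\begin{proof}
For $J\subseteq D\subseteq E$ and a subspace $L\subseteq V^*$, set
$$Z(D) = \sum_{A\subseteq D} w(A), \quad Y(D,J) = \sum_{J\subseteq A\subseteq D} w(A), \quad
Z_L(D) = \sum_{\substack{A\subseteq D\\ \spn{A}\cap L = 0}} w(A).$$
The average in the statement is $Z(E)$. We first express $Y$ and $Z_L$ in terms of each other.
Applying Lemma \ref{l_dec} to the set $A\setminus J$ and the subspace $\spn{J}$, and using (\ref{eq_mult}), we obtain
\begin{equation}\label{eq_Y}
Y(D,J) = \sum_{\substack{K\subseteq D\setminus J\\ K \text{ attached to } \spn{J}}} w(J\cup K)\, Z_{\spn{J\cup K}}\big(D\setminus (J\cup K)\big).
\end{equation}

Let $\phi_L(A) = 1$ if $\spn{A}\cap L = 0$ and $\phi_L(A) = 0$ otherwise, and set
$$c_L(J) = \sum_{A\subseteq J} (-1)^{|J\setminus A|}\phi_L(A).$$
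Then $|c_L(J)|\leq 2^{|J|}$ and, by M\"{o}bius inversion, $\phi_L(A) = \sum_{J\subseteq A} c_L(J)$.
If a non-empty set $J_0$ splits off from $J$, relative to $L$, then $\spn{A}\cap L = \spn{A\setminus J_0}\cap L$ for every $A\subseteq J$,
and so the sum defining $c_L(J)$ vanishes. Therefore
\begin{equation}\label{eq_ZL}
Z_L(D) = \sum_{\substack{J\subseteq D\\ J \text{ attached to } L}} c_L(J)\, Y(D,J).
\end{equation}

We prove the following statements by induction on $|D|$:
\begin{itemize}
\item[(a)] $|Y(D,J)|\leq (4\epsilon)^{|J|} Z(D\setminus J)$ for every non-empty $J\subseteq D$;
\item[(b)] $Z(D) > 0$, and $|Z(D) - Z(D\setminus\{i\})|\leq 4\epsilon\, Z(D\setminus\{i\})$ for every $i\in D$;
\item[(c)] $|Z_L(D)|\leq 2^{\dim L} Z(D)$ for every subspace $L\subseteq V^*$.
\end{itemize}
They hold for $D = \emptyset$, since $Z(\emptyset) = Z_L(\emptyset) = 1$.
Note that, if (b) holds for all subsets of a set $D_1$ then, as $4\epsilon\leq 1/2$,
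\begin{equation}\label{eq_ratio}
Z(D_1\setminus K)\leq 2^{|K|} Z(D_1), \qquad K\subseteq D_1.
\end{equation}

Let $D\neq\emptyset$, and assume (a)--(c) for all proper subsets of $D$. If $J$ is non-empty, we may apply (c) to the sets
$D\setminus (J\cup K)$ in (\ref{eq_Y}), and (\ref{eq_ratio}) with $D_1 = D\setminus J$. This gives
\begin{align*}
|Y(D,J)| & \leq \sum_K (2\epsilon)^{|J|+|K|} Z\big(D\setminus (J\cup K)\big)\\
& \leq (2\epsilon)^{|J|} Z(D\setminus J)\sum_K (4\epsilon)^{|K|} \leq (4\epsilon)^{|J|} Z(D\setminus J),
\end{align*}
where $K$ ranges as in (\ref{eq_Y}), and the last step uses Proposition \ref{p_att} and the inequality $\dim\spn{J}\leq |J|$.
This proves (a). Statement (b) follows, because $Z(D) = Z(D\setminus\{i\}) + Y(D,\{i\})$.

Now (\ref{eq_ratio}) is available with $D_1 = D$, and the inequality in (a) holds for $J = \emptyset$ as well.
Since $16\epsilon\leq 1/(2t)$, identity (\ref{eq_ZL}) and Proposition \ref{p_att} imply
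$$|Z_L(D)|\leq \sum_{\substack{J\subseteq D\\ J \text{ attached to } L}} 2^{|J|}(4\epsilon)^{|J|}\, 2^{|J|} Z(D)\leq 2^{\dim L} Z(D).$$
This proves (c) and completes the induction. The theorem follows by iterating (b).
\end{proof}

\subsection{The capacity bound}\label{ss_cap}

We verify the hypothesis of Theorem \ref{th_local} by the usual proof of the generalised von Neumann inequality \cite{gowers, gt},
applied to many forms at once.

\begin{lemma}\label{l_vn}
Let $(v_i)_{i\in E}$ be a $t$-tame system of non-zero forms, no two of which are proportional. Suppose that $M\geq 1\geq\delta > 0$, and that
$\|f_i\|_{\infty}\leq M$ and $\|f_i\|_{U^{4t}}\leq\delta$ for all $i\in E$. Then
$$|w(K)|\leq \big(M\delta^{1/(6t^3)}\big)^{|K|}, \qquad K\subseteq E.$$
\end{lemma}

\begin{proof}
Set $s = 4t$, and let $K = B\cup C_1\cup\dots\cup C_s$ be the partition from Theorem \ref{th_part}.
Let $\Gamma = (\F_q^2)^B$ and $f = \bigotimes_{i\in B} f_i$, and define $v_B : V^2\to\Gamma$ by $v_B(z) = (v_i(z))_{i\in B}$.
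Since $B\cup C_j$ is independent, there exists a linear map $\tau_j : \Gamma\to V^2$ such that
$v_B\circ\tau_j$ is the identity and $v_i\circ\tau_j = 0$ for all $i\in C_j$.
Replacing $z$ by $z + \sum_{l=1}^s\tau_l(y_l)$ and averaging over $y\in\Gamma^s$, we have
$$w(K) = \E_{z\in V^2}\,\E_{y\in\Gamma^s}\, f\big(v_B(z) + y_1+\cdots+y_s\big)\prod_{j=1}^s b_{j,z}(y),$$
where
$$b_{j,z}(y) = \prod_{i\in C_j} f_i\Big(v_i\Big(z + \sum_{l\neq j}\tau_l(y_l)\Big)\Big).$$
The function $b_{j,z}$ does not depend on $y_j$ and is bounded by $M^{|C_j|}$. By (\ref{eq_box}),
$|w(K)|\leq M^{|K|}\|f\|_{U^s}\leq M^{|K|}\delta^{|B|}$. It remains to recall that $|B|\geq |K|/(6t^3)$.
\end{proof}

Let $G$ be a graph. A family $\Pi$ of injections from $\F_q$ into $V(G)$ will be called \emph{homogeneous} if the map
$x\mapsto\rho(cx)$ belongs to $\Pi$ whenever $\rho\in\Pi$ and $c\in\F_q\setminus\{0\}$.
A \emph{test function} for $\rho_1,\dots,\rho_t\in\Pi$ is a function $f : \F_q^2\to\R$ such that
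$$f(x,y)\neq -1 \ \Longrightarrow \ \rho_j(x)\sim\rho_j(y) \ \mbox{ for all } j\in [t].$$

\begin{theorem}\label{th_cap}
Let $G$ be a graph, $\Pi$ be a homogeneous family of injections from $\F_q$ into $V(G)$, and $M\geq 1$.
Suppose that all $\rho_1,\dots,\rho_t\in\Pi$, not necessarily distinct, admit a test function $f$ with
$$\|f\|_{\infty}\leq M \quad\mbox{and}\quad \|f\|_{U^{4t}}\leq (32tM)^{-6t^3}.$$
If $k\geq 1$, $W\subseteq\F_q^k$ is a subspace, $\pi_1,\dots,\pi_k\in\Pi$ and $\pi(W)$ is independent in $G^k$, then
$$\dim W\leq k\log_2(1+2/t).$$
\end{theorem}

\begin{proof}
Assume that $\dim W > k\log_2(1+2/t)$. By Theorem \ref{th_reg}, there exists a non-zero subspace $V\subseteq W$ on which the coordinate forms
$v_i(x) = x_i$, $i\in [k]$, make up a $t$-tame system. Not all of them vanish on $V$.
Divide the indices of the non-zero ones into classes of proportional forms, and let $E$ contain one index from each class.
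By Corollary \ref{c_dense}, each class has at most $t$ elements.

Let $e\in E$. For every $i$ in the class of $e$, write $v_i = c_iv_e$ and consider the injection $x\mapsto\pi_i(c_ix)$, which belongs to $\Pi$.
List these injections, with repetitions if necessary, as $\rho_1,\dots,\rho_t$, and let $f_e$ be a test function for them as in the statement.

By Lemma \ref{l_vn}, $|w(K)|\leq (32t)^{-|K|}$ for all $K\subseteq E$. By Theorem \ref{th_local}, there exist $x,y\in V$ such that
$f_e(x_e,y_e)\neq -1$ for every $e\in E$. Thus $\pi_i(x_i)\sim\pi_i(y_i)$ whenever $v_i\neq 0$, while $\pi_i(x_i) = \pi_i(y_i)$ whenever $v_i = 0$.
Since $E\neq\emptyset$, the two corresponding words of $\pi(W)$ are distinct and adjacent, a contradiction.
\end{proof}

All our applications use the same choice of parameters. For large real $Q$, let $t(Q)$ be the largest integer $t$ such that
\begin{equation}\label{eq_t}
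t^5\, 16^t\leq\log Q.
\end{equation}
As $Q\to\infty$, we have $t(Q) = (1+o(1))\log\log Q/\log 16$, and hence
\begin{equation}\label{eq_kappa}
\kappa(Q) := \log_2\left(1+\frac{2}{t(Q)}\right) = \frac{8+o(1)}{\log\log Q}.
\end{equation}

\begin{corollary}\label{c_cap}
Let $b\geq 1$, let $Q$ be sufficiently large in terms of $b$, and let $t = t(Q)$.
Let $q\geq Q$, and let $\Pi$ be a homogeneous family of injections from $\F_q$ into $V(G)$.
Suppose that all $\rho_1,\dots,\rho_t\in\Pi$ admit a test function $f$ with
$$\|f\|_{\infty}\leq b^t \quad\mbox{and}\quad \|f\|_{U^{4t}}\leq b^t q^{-1/(3\cdot 16^t)}.$$
Then $|W|^{1/k}\leq q^{\kappa(Q)}$ whenever $W\subseteq \F_q^k$ is a subspace, $\pi_1,\dots,\pi_k\in\Pi$ and $\pi(W)$ is independent in $G^k$.
\end{corollary}

\begin{proof}
By (\ref{eq_t}), $\|f\|_{U^{4t}}\leq b^te^{-t^5/3}$, and this is at most $(32tb^t)^{-6t^3}$ when $t$ is large.
Apply Theorem \ref{th_cap} with $M = b^t$.
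\end{proof}


\section{Random graphs}\label{s_random}

Here we produce the test functions required by Corollary \ref{c_cap} in two random models.
Throughout, $\mu\in (0,1)$ is fixed. We use McDiarmid's inequality \cite{mcdiarmid}: if $X$ is a function of at most $m$ independent
random variables, and altering one of them changes $X$ by at most $c$, then
$\mathbb{P}(X\geq\E X + a)\leq\exp(-2a^2/(mc^2))$ for all $a > 0$.

\begin{lemma}\label{l_rand}
Let $\Gamma$ be an abelian group of order $N$, and let $g : \Gamma\to [-1,1]$ be a random function determined by a finite family of independent random variables.
Suppose that
\begin{itemize}
\item[(i)] for each $z\in\Gamma$, the value $g(z)$ depends only on a fixed set $\cl E(z)$ of at most $t$ variables;
\item[(ii)] each variable belongs to $\cl E(z)$ for at most $2t$ elements $z$;
\item[(iii)] $\E g(z) = 0$ for all but at most $\beta N$ elements $z$.
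\end{itemize}
Then, for all $s\geq 2$ and $a > 0$,
$$\mathbb{P}\left(\|g\|_{U^s}^{2^s}\geq\beta + \frac{2t^2\, 2^s}{N} + a\right)\leq\exp\left(-\frac{a^2N}{8t^3\, 4^s}\right).$$
\end{lemma}

\begin{proof}
Let $X = \|g\|_{U^s}^{2^s}$. The product $\prod_{\omega} g(z+\omega\cdot h)$ has expectation zero if $\E g(z) = 0$ and
$\cl E(z)$ is disjoint from $\cl E(z+\omega\cdot h)$ for all $\omega\neq 0$.
Given $z$, there are at most $2t^2$ elements $z'$ with $\cl E(z)\cap\cl E(z')\neq\emptyset$; moreover, for $\omega\neq 0$ and uniform $h$,
the element $z+\omega\cdot h$ is uniformly distributed. Hence $\E X\leq\beta + 2t^22^s/N$.

At most $tN$ variables affect $X$. Altering one of them changes at most $2t$ values of $g$, hence at most a proportion
$2t\,2^s/N$ of the products, each by at most $2$. The conclusion is McDiarmid's inequality with $m = tN$ and $c = 4t\,2^s/N$.
\end{proof}

\subsection{The Erd\H{o}s--R\'{e}nyi model}\label{ss_er}

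Let $G(n,\mu)$ be the graph on $[n]$ in which each pair of vertices is an edge with probability $\mu$, independently of the others.
The following is our main result.

\begin{theorem}\label{th_er}
With probability tending to $1$ as $n\to\infty$,
$$\Lambda(G(n,\mu))\leq n^{(8+o(1))/\log\log n}.$$
\end{theorem}

\begin{proof}
Write $G = G(n,\mu)$, and set $Q = n^{1/\log\log n}$, $t = t(Q)$ and $s = 4t$. We assume that $n$ is large.
By (\ref{eq_t}), we have $t^22^s\leq\log n$ and $t^34^s\leq\log^2 n$.

Fix a prime power $q$ with $Q\leq q\leq n$, and injections $\rho_1,\dots,\rho_t : \F_q\to [n]$.
For distinct $x,y\in\F_q$, let
$$\cl E(x,y) = \big\{\{\rho_j(x),\rho_j(y)\} : j\in [t]\big\},$$
a set of at most $t$ pairs of vertices. Set $f(x,y) = \mu^{-|\cl E(x,y)|} - 1$ if all of these pairs are edges of $G$, and $f(x,y) = -1$ otherwise.
On the diagonal, set $f(x,x) = -1$ and $\cl E(x,x) = \emptyset$.
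Then $f$ is a test function for $\rho_1,\dots,\rho_t$, we have $\|f\|_{\infty}\leq\mu^{-t}$, and $\E f(x,y) = 0$ whenever $x\neq y$.
Since the maps $\rho_j$ are injective, a pair of vertices belongs to $\cl E(x,y)$ for at most $2t$ points $(x,y)$.

We apply Lemma \ref{l_rand} to $g = \mu^tf$, with $N = q^2$, $\beta = 1/q$ and $a = q^{-1/3}/2$.
Since $\beta + 2t^22^s/N\leq a$, the inequality
\begin{equation}\label{eq_unif}
\|f\|_{U^{4t}}\leq\mu^{-t}q^{-1/(3\cdot 16^t)}
\end{equation}
fails with probability at most $\exp(-q^{4/3}/(32\log^2 n))$.
There are at most $n^{tq}\leq\exp(q\log^2 n)$ choices of $\rho_1,\dots,\rho_t$, and $Q^{1/3}$ exceeds every fixed power of $\log n$.
Thus, for a given $q$, the probability that (\ref{eq_unif}) fails for some choice is at most $e^{-q}$.
Summing over $q\geq Q$, we see that, with probability tending to $1$, inequality (\ref{eq_unif}) holds for all such $q$ and all $\rho_1,\dots,\rho_t$.

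Assume that this is the case, and let $\cl C\subseteq [n]^k$ be a linearisable independent set of $G^k$, defined over $\F_q$; necessarily, $q\leq n$.
If $q < Q$ then $|\cl C|^{1/k}\leq q < Q$. Otherwise, Corollary \ref{c_cap}, applied with $b = 1/\mu$ to the family of all injections, gives
$|\cl C|^{1/k}\leq n^{\kappa(Q)}$. Since $\log\log Q = (1+o(1))\log\log n$, the theorem follows from (\ref{eq_kappa}).
\end{proof}

\noindent {\bf Remark.}
Theorem \ref{th_er} also constrains non-linear codes. With probability tending to $1$, for every $k$, an independent set of $G(n,\mu)^k$ of size at least $n^{ck}$
cannot be written as a union of fewer than $n^{(c-o(1))k}$ linearisable sets. Note that cosets of linear codes are linearisable.

\subsection{Random Cayley graphs}\label{ss_cay}

Let $S\subseteq\F_q\setminus\{0\}$ be the random symmetric set that contains each of the classes $\{u,-u\}$, $u\neq 0$, with probability $\mu$,
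independently of the others. For its Cayley graph, the right hand side of (\ref{eq_poly}) is $q^{1-\mu+o(1)}$.

\begin{theorem}\label{th_cay}
With probability tending to $1$ as $q\to\infty$ through prime powers,
$$\Tlin(\Cay(S))\leq q^{(8+o(1))/\log\log q}.$$
\end{theorem}

\begin{proof}
Let $\Pi$ consist of the maps $x\mapsto cx$, $c\neq 0$, and set $Q = q$, $t = t(q)$ and $s = 4t$.
Fix non-zero scalars $c_1,\dots,c_t$. For $z\neq 0$, let $\cl E(z)$ be the set of the classes $\{c_jz,-c_jz\}$, $j\in [t]$.
Set $f_0(z) = \mu^{-|\cl E(z)|} - 1$ if all of them are contained in $S$, and $f_0(z) = -1$ otherwise; let $f_0(0) = -1$ and $\cl E(0) = \emptyset$.
Then $f(x,y) = f_0(x-y)$ is a test function for the maps $x\mapsto c_jx$, and it has the same Gowers norms as $f_0$.

Lemma \ref{l_rand} applies to $g = \mu^tf_0$, with $N = q$, $\beta = 1/q$ and $a = q^{-1/3}/2$. For large $q$, it shows that (\ref{eq_unif}) fails
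with probability at most $\exp(-q^{1/3}/(32\log^2 q))$. There are at most $q^t\leq\exp(\log^2 q)$ choices of $c_1,\dots,c_t$,
and the result follows from Corollary \ref{c_cap} and (\ref{eq_kappa}).
\end{proof}


\section{Explicit graphs}\label{s_explicit}

Randomness can be replaced by character sum estimates, which are known to yield small Gowers norms \cite{fkm}.
Let $q$ be odd and $\chi$ be the quadratic character of $\F_q$, with $\chi(0) = 0$.
We use Weil's bound \cite[Theorem 5.41]{ln} in the following form: if $R\in\F_q[X]$ has a simple root in the algebraic closure of $\F_q$ then
$|\sum_{x\in\F_q}\chi(R(x))|\leq (\deg R)\sqrt{q}$.

\begin{theorem}\label{th_exp}
Let $q$ be odd, $a\in\F_q\setminus\{0\}$ and $\sigma\in\{1,-1\}$, and let $P(X)$ be either $X^2+a$ or $X(X^2+a)$.
Let $S\subseteq\F_q\setminus\{0\}$ be a symmetric set such that, whenever $xP(x)\neq 0$, we have $x\in S$ if and only if $\chi(P(x)) = \sigma$.
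Then, as $q\to\infty$,
$$\Tlin(\Cay(S))\leq q^{(8+o(1))/\log\log q}.$$
\end{theorem}

\begin{proof}
Let $\Pi$, $Q$, $t$ and $s$ be as in the proof of Theorem \ref{th_cay}. Let $g = 1$ on $S$ and $g = -1$ off $S$; thus $g = \sigma\,\chi\circ P$ outside a set of
at most three points. Given non-zero $c_1,\dots,c_t$, let $T$ contain one representative of each of the classes $\{c_j,-c_j\}$, and set
$$f_0(z) = \prod_{c\in T}(1+g(cz)) - 1 = \sum_{\emptyset\neq T'\subseteq T} g_{T'}(z), \quad\mbox{where } g_{T'}(z) = \prod_{c\in T'} g(cz).$$
Then $f(x,y) = f_0(x-y)$ is a test function for the maps $x\mapsto c_jx$, and $\|f\|_{\infty}\leq 2^t$.
By the triangle inequality and Corollary \ref{c_cap} with $b = 2$, it suffices to show that $\|g_{T'}\|_{U^s}^{2^s}\leq q^{-1/3}$ for every non-empty $T'\subseteq T$.

Let $R(X) = \prod_{c\in T'} P(cX)$; then $\deg R\leq 3t$. The roots $\pm\sqrt{-a}/c$, $c\in T'$, are distinct and non-zero, so $R$ has a simple root $\xi$
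in the algebraic closure. For $h\in\F_q^s$, the element $\xi$ is a simple root of
$$R_h(X) = \prod_{\omega\in\{0,1\}^s} R(X+\omega\cdot h),$$
unless $R(\xi+\omega\cdot h) = 0$ for some $\omega\neq 0$. The latter happens for a proportion at most $3t\,2^s/q$ of all $h$. By Weil's bound,
$$\|\chi\circ R\|_{U^s}^{2^s} = \E_{h\in\F_q^s}\,\E_{z\in\F_q}\,\chi(R_h(z))\leq\frac{3t\,2^s}{q} + \frac{3t\,2^s}{\sqrt{q}}.$$
The function $g_{T'}$ differs from $\sigma^{|T'|}\chi\circ R$ at no more than $3t$ points, and this changes the left hand side by at most $6t\,2^s/q$.
Hence $\|g_{T'}\|_{U^s}^{2^s}\leq 12t\,2^s/\sqrt{q}$. By (\ref{eq_t}), this is at most $q^{-1/3}$ for large $q$.
\end{proof}

\noindent {\bf Examples. (i)}
Let $q$ be odd and $G$ be the Cayley graph of $\{x\neq 0 : \chi(x^2+1) = 1\}$. Theorem \ref{th_exp} applies to both $G$ and $G^c$, and so
$$\Tlin(G)\Tlin(G^c) = q^{o(1)}.$$
The corresponding product equals $q$ for the bound (\ref{eq_poly}) and, as $G$ is vertex-transitive, for the Lov\'{a}sz number \cite{lovasz}.

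\smallskip

{\bf (ii)}
Every self-complementary Cayley graph $G$ on $\F_q$ satisfies $\Theta(G) = \vartheta(G) = \sqrt{q}$ \cite{lovasz}.
Guruswami and Riazanov \cite{gr} asked when linear codes attain this value, and showed that they do if $q$ is a prime or $G$ is a Paley graph.
In general they can fall very far short of it.

Let $q = r^2$, where $r\equiv 3 \pmod 4$ is a prime power. Fix a non-square $a\in\F_q$, and set
$$P(X) = X(X^2+a), \qquad S = \{x\in\F_q : \chi(P(x)) = 1\}.$$
Since $-1$ is a square in $\F_q$, the set $S$ is symmetric and $0$ is the only root of $P$ in $\F_q$.
The element $c = a^{(1-r)/2}$ is a non-square, and $P(cx^r) = c^3P(x)^r$ for all $x\in\F_q$.
Thus the additive bijection $x\mapsto cx^r$ interchanges $S$ and its complement in $\F_q\setminus\{0\}$, and $G = \Cay(S)$ is self-complementary.
We conclude that
$$\Theta(G) = \sqrt{q}, \quad\mbox{while}\quad \Tlin(G)\leq q^{(8+o(1))/\log\log q}.$$


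\section{Open questions}\label{s_open}

We close with three problems that lie between our results and Alon's conjecture.

\begin{question}
Is $\Lambda(G(n,1/2)) = O(\log n)$ with probability tending to $1$?
\end{question}

The losses in Section \ref{s_tame} and in Theorem \ref{th_local} are polynomial in $t$. The double logarithm in (\ref{eq_main}) is caused by
the exponent $2^s$ in the definition of the Gowers norm, and a substantial improvement would require a replacement for Lemma \ref{l_vn}.

For Cayley graphs, the truth may be smaller still. If $(q-1)(|S|/(q-1))^k < 1$ then, with positive probability, the line spanned by a random vector in
$(\F_q\setminus\{0\})^k$ is independent in $\Cay(S)^k$. In the setting of Theorem \ref{th_cay}, this gives $\Tlin(\Cay(S))\geq 1/\mu - o(1)$.

\begin{question}
Is the linear Shannon capacity of a random Cayley graph of prime order and fixed density bounded, with probability tending to $1$?
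\end{question}

The independent set $\{(x,cx^r) : x\in\F_q\}$ arising from Example (ii) is an additive subgroup of $\F_q^2$ that is not a subspace.
Such subgroups need not be linearisable in general.

\begin{question}
Does Theorem \ref{th_er} remain true, with a bound of the form $n^{o(1)}$, if the subspace $W\subseteq\F_q^k$ in Definition \ref{d_lin} is replaced by
a subgroup of $\Gamma^k$, where $\Gamma$ is an arbitrary finite abelian group?
\end{question}


\end{document}
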